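\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\AR}{\mathcal A}
\newcommand{\BR}{\mathcal B}
\newcommand{\CR}{\mathcal C}
\newcommand{\DR}{\mathcal D}
\newcommand{\OR}{\mathcal O}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\hr}{\hat\rho}

\begin{document}

\title[Compactness on singular surfaces by level sets]{Compactness for the Moser--Trudinger functional on conical singular surfaces: a proof by level sets}
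\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a closed surface with conical singularities of angles in $(0,2\pi)$. We give a short proof of the sharp quantization theorem of Chen and Li for the equations $-\Delta u+u=p\la fu^{p-1}e^{u^p}$, $1\le p\le2$, and hence of the compactness of the positive critical points of the Moser--Trudinger functional at every energy level. The proof uses the isoperimetric inequality, a Brezis--Merle estimate and one Pohozaev identity on a fixed disk. It needs no selection of bubbles, no classification of entire solutions and no comparison with radial solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}\

On a smooth closed surface, the inequality of Trudinger \cite{Tru} and Moser \cite{Mos} bounds $\int e^{u^2}$ on the sphere $\|u\|_{H^1}^2=\beta$ exactly when $\beta\le4\pi$. For larger $\beta$, constrained critical points are sought by minimax or degree arguments, and both require a description of the loss of compactness. Energy quantization was proved by Druet \cite{Dru} on planar domains and by Yang \cite{Yang} on surfaces. Druet and Thizy \cite{DT} showed that, on planar domains, blow-up takes place only at multiples of $4\pi$. De Marchis, Malchiodi, Martinazzi and Thizy \cite{DMMT} obtained this on closed surfaces for the whole family of nonlinearities $u^{p-1}e^{u^p}$, $1\le p\le2$. Building on \cite{MM,MaMa}, they also proved that for $p>1$ the energy approaches its limit from above, which gives compactness at every level.

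Chen and Li \cite{CL1} extended these results to conical singularities of angles less than $2\pi$. In the recent paper \cite{CL2} they allow all angles and determine the number of bubbles at each point. The proofs in \cite{DMMT,CL1,CL2} share one scheme. One extracts all the bubbles, proves a pointwise gradient estimate, compares the solution near each bubble with a radial solution, and controls the interaction of the bubbles by an induction on their distances. The purpose of this paper is to prove the main theorems of \cite{CL1} without any of these steps.

\subsection{Setting on a conical singular surface}\

Let $(\Sigma,g_0)$ be a smooth closed connected surface and let $\DR\subset\Sigma$ be a finite set, possibly empty. Each $a\in\DR$ has an order $\al_a\in(-1,0)$, and we put $\al_q=0$ for $q\notin\DR$. The conical metric (see \cite{Tro}) is $g_1=hg_0$, where $h$ is positive and $C^1$ on $\Sigma\setminus\DR$, and $d_{g_0}(\cdot,a)^{-2\al_a}h$ is positive and $C^1$ near each $a\in\DR$. We write
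\[
\rd v=\rd v_{g_1}=h\rd v_{g_0},\qquad \|u\|_h^2=\int_\Sigma\big(|\nabla u|_{g_0}^2+hu^2\big)\rd v_{g_0}.
\]
Fix a smooth positive function $f$ and $\beta>0$. Let $\CR_{2,\beta}$ be the set of positive critical points of $\int_\Sigma f(e^{u^2}-1)\rd v$ under the constraint $\|u\|_h^2=\beta$. For $1\le p<2$, let $\CR_{p,\beta}$ be the set of positive critical points of
\[
I_{p,\beta}(u)=\frac{2-p}{2}\Big(\frac{p\|u\|_h^2}{2\beta}\Big)^{\frac p{2-p}}-\ln\int_\Sigma f\big(e^{u_+^p}-1\big)\rd v .
\]
Writing the Euler--Lagrange equation and testing it with $u$, one finds for all $p\in[1,2]$ that $u\in\CR_{p,\beta}$ if and only if, for some $\la>0$,
\begin{equation}\label{equ}
-\Delta_{g_0}u+hu=p\la hfu^{p-1}e^{u^p},\qquad u>0,\qquad u\in H^1(\Sigma),
\end{equation}
and
\begin{equation}\label{beta}
\frac{\la p^2}{2}\Big(\int_\Sigma f\big(e^{u^p}-1\big)\rd v\Big)^{\frac{2-p}p}\Big(\int_\Sigma fu^pe^{u^p}\rd v\Big)^{\frac{2(p-1)}p}=\beta .
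\end{equation}
The exceptional levels form the set
\[
\OR=\Big\{4\pi N+4\pi\sum_{a\in\DR'}(1+\al_a):\ N\in\{0,1,2,\dots\},\ \DR'\subset\DR,\ N+\#\DR'>0\Big\}.
\]

\subsection{Main results}\

\begin{theorem}\label{thm0}
Let $p_n\in[1,2]$ and $\la_n>0$. Let $u_n$ solve \eqref{equ} with these parameters, and let $\beta_n$ be the left-hand side of \eqref{beta}. Assume that
\[
\beta_n\to\beta\in(0,+\infty),\qquad \ga_n:=\max_\Sigma u_n\to+\infty .
\]
Then $\la_n\to0$, and there is a nonempty finite set $S\subset\Sigma$ such that
\begin{equation}\label{level1}
\beta=4\pi\sum_{q\in S}(1+\al_q)\in\OR .
\end{equation}
If $\liminf p_n>1$, in particular if $p_n\equiv p\in(1,2]$, then for some $c>0$ and all large $n$,
\begin{equation}\label{level2}
\beta_n\ge\beta+c\,\ga_n^{-2p_n}>\beta .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm1}
The set $\CR_{p,\beta}$ is compact in $C^0(\Sigma)$ if $p\in(1,2]$ and $\beta>0$, and also if $p=1$ and $\beta\in(0,+\infty)\setminus\OR$.
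\end{theorem}

These statements contain the two main theorems of \cite{CL1}. The set $S$ will be the blow-up set of a subsequence. The facts that each of its points contributes exactly $4\pi(1+\al_q)$, and that $p_n$ may vary in \eqref{level2}, are due to \cite{CL2}. Our contribution is the proof.

Let us describe it, dropping the index $n$. Let $\rho$ be the right-hand side of \eqref{equ}, viewed as a measure, let $m$ be its mass, and put $k(t)=pt^{p-1}$. We study only the distribution of the values of $u$ under $\rho$.

First, the logarithm of the nonlinearity is convex for $u\ge1$, so it is a subsolution of a Liouville equation. The Alexandrov--Bol inequality on disks centered at a maximum point then gives
\begin{equation}\label{first}
\la\,k(\ga)^2e^{(1-p/2)\ga^p}\le Ce^{-c\,k(\ga)m}.
\end{equation}
Next, consider a fixed disk around a blow-up point $q$, of mass $m_q$, and put $\ka=8\pi(1+\al_q)/m_q$. By \eqref{first} and a Brezis--Merle estimate, $\rho$ essentially lives where $k(u)\ge\ka$. By the Pohozaev identity, the $\rho$-mean of $\ka/k(u)$ is essentially at least $1$. Hence $k(u)\approx\ka$, and this is the quantization. When $p\to2$ we carry the same comparison one order further. It shows that the left-hand side of \eqref{first} cannot tend to zero, so that $k(\ga)m$ is bounded. This one bound replaces the analysis of towers and clusters of bubbles. Finally, the isoperimetric inequality reverses the Pohozaev inequality, and Jensen's inequality gives \eqref{level2}.

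Several ideas come from earlier work. The level set computation of Lemma \ref{level} and its use to prove the Alexandrov--Bol inequality are classical; see \cite{Ban,Suz,BC}. Estimate \eqref{first} is a ``$\sup+\inf$'' inequality, and isoperimetric proofs of such inequalities for Liouville equations go back to \cite{Sha,CLin}. Lemma \ref{BM} is a weak form of the estimate of Brezis and Merle \cite{BM}. Computing the mass of a blow-up point from a Pohozaev identity on a fixed disk is standard for $p=1$; see \cite{BT}. For the Dirichlet problem with $p=2$, Hu, Wu and Zou \cite{HWZ} combine a Pohozaev identity with exponential integrability to locate the values of $u$ under $\rho/m$. They also isolate the two bounds $\la\ga^2\le C$ and $m^2\le C\la$, which they prove by radial comparison. The derivation of \eqref{level2} from the concavity of $t^{(p-1)/p}$ and a lower bound on the variance of $u^p$ appears in \cite{CL2}, where it rests on the bubble decomposition. Here both of its inputs come from Lemma \ref{level}.

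Beyond Trudinger's inequality, Sard's theorem and linear elliptic theory, the only result we quote is Huber's isoperimetric inequality, Theorem \ref{huber} below.

\begin{remark}
The condition $\al_a<0$ is used in Theorem \ref{huber}, in the area bound \eqref{area}, and in Step 2 of Section \ref{sec-crit}. We do not treat positive orders, for which we refer to \cite{CL2}.
\end{remark}

\noindent{\bf Notations.}
\begin{itemize}
\item In Sections \ref{sec-pre}--\ref{sec-quant} we work with a sequence as in Theorem \ref{thm0}. We omit the index $n$, take $n$ large, and pass to subsequences freely. In particular $p\to p_0\in[1,2]$. The positive constants $c,C$ do not depend on $n$.
\item $|E|$ is the $g_1$-area of $E$, and $\theta_q=1+\al_q\in(0,1]$. Euclidean disks are written $B_r(x)$, and $B_r=B_r(0)$.
\item For $t>0$ we put
\[
F(t)=e^{t^p},\qquad k(t)=\frac{F'(t)}{F(t)}=pt^{p-1},\qquad b(t)=\frac{F(t)-1}{F'(t)}\le\min\Big\{t,\frac1{k(t)}\Big\}.
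\]
\item We put $\rd\rho=\la fF'(u)\rd v$, $\ m=\rho(\Sigma)$ and $M=k(\ga)m$. For $E\subset\Sigma$,
\[
\AR(E)=\frac{p^2}2\int_Eb(u)\rd\rho,\qquad \BR(E)=\frac p2\int_Eu\rd\rho,\qquad \beta_n(E)=\AR(E)^{\frac{2-p}p}\BR(E)^{\frac{2(p-1)}p}.
\]
Thus $\beta_n=\beta_n(\Sigma)$.
\end{itemize}

\section{Preliminaries}\label{sec-pre}

\subsection{Green function and local coordinates}\

We have $h\in L^s(\Sigma,g_0)$ for some $s>1$. By Trudinger's inequality and elliptic regularity \cite{GT}, each solution of \eqref{equ} lies in $W^{2,s}(\Sigma)$ for some $s>1$, and so is continuous. The Green function $G$ of $-\Delta_{g_0}+h$ satisfies
\begin{equation}\label{green}
\Big|G(x,y)-\frac1{2\pi}\ln\frac1{d_{g_0}(x,y)}\Big|\le C,\qquad G\ge c .
\end{equation}
Indeed, if $G_0$ is the Green function of $-\Delta_{g_0}+1$, then $(-\Delta_{g_0}+h)(G-G_0)=(1-h)G_0$ is bounded in some $L^s$ with $s>1$, uniformly in the pole. The lower bound follows from the maximum principle and Harnack's inequality. Hence
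\begin{equation}\label{rep}
u=\int_\Sigma G(\cdot,y)\rd\rho(y)\ge cm,\qquad \|u\|_{L^s(\Sigma,g_0)}\le C_sm\quad\text{for all }s<\infty ,
\end{equation}
and $u\in C^2(\Sigma\setminus\DR)$.

A \emph{chart at $q$} is an isothermal coordinate $x\in B_3$ centered at $q$ whose domain contains no point of $\DR\setminus\{q\}$. By rescaling, the domain may be taken as small as we like. In such a chart we write $\al=\al_q$ and $\theta=\theta_q$. Then $f\rd v=W\rd x$ with $W=|x|^{2\al}V$, where $V$ is positive and Lipschitz on $\overline{B_2}$, and
\begin{equation}\label{local}
-\Delta u=\la WF'(u)-Wu/f,\qquad \rd\rho=\la WF'(u)\rd x .
\end{equation}
Since $|x|^{2\al}$ is radially nonincreasing,
\begin{equation}\label{area}
|B_s(y)\cap B_2|\le Cs^{2\theta}\qquad\text{for all }y\in\R^2,\ s>0 .
\end{equation}

\subsection{Estimates on level sets}\

\begin{theoremA}[Huber \cite{Hub}]\label{huber}
Let $H$ be harmonic in an open disk $B$, let $\al\in(-1,0]$ and $\omega=|x|^{2\al}e^H$. If $E\Subset B$ is an open set with $C^1$ boundary and $0\notin\partial E$, then
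\[
\Big(\int_{\partial E}\sqrt\omega\rd s\Big)^2\ge4\pi(1+\al)\int_E\omega\rd x .
\]
\end{theoremA}

The inequality is usually stated for Jordan domains. The general case follows by filling the holes of each component and summing. If $0\notin B$, then $\ln|x|$ can be absorbed in $H$, and the constant improves to $4\pi$.

\begin{lemma}\label{level}
Let $\Omega\subset\R^2$ be bounded and open. Let $v\in C(\overline\Omega)\cap W^{2,1}_{\rm loc}(\Omega)\cap C^2(\Omega\setminus\{0\})$ satisfy $v>t_0$ in $\Omega$, $v=t_0$ on $\partial\Omega$, and
\[
-\Delta v\le\omega\,\Phi'(v)\quad\text{in }\Omega .
\]
Here $\Phi\in C^1$, $\Phi'>0$, and $\omega\in L^1(\Omega)$ is positive and continuous away from $0$. Put
\[
a(t)=\int_{\{v>t\}}\omega\rd x,\qquad \mu(t)=\int_{\{v>t\}}\omega\,\Phi'(v)\rd x .
\]
If $\big(\int_{\{v=t\}}\sqrt\omega\rd s\big)^2\ge\Lambda a(t)$ for a.e.\ $t>t_0$, then
\begin{equation}\label{level-ineq}
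-\mu a'\ge\Lambda a\quad\text{a.e.},\qquad\text{and}\qquad \mu(t_0)^2\ge2\Lambda\int_\Omega\big(\Phi(v)-\Phi(t_0)\big)\,\omega\rd x .
\end{equation}
\end{lemma}

\begin{proof}
By Sard's theorem, almost every $t>t_0$ is a regular value whose level set misses $0$. For such $t$,
\[
-a'(t)=\int_{\{v=t\}}\frac{\omega}{|\nabla v|}\rd s,\qquad \mu'(t)=\Phi'(t)a'(t),\qquad \int_{\{v=t\}}|\nabla v|\rd s=-\int_{\{v>t\}}\Delta v\rd x\le\mu(t).
\]
The Cauchy--Schwarz inequality gives $-\mu a'\ge\Lambda a$, and so $-(\mu^2)'\ge2\Lambda\Phi'a$. Since $\mu^2$ is nonincreasing, we get $\mu(t_0)^2\ge2\Lambda\int_{t_0}^\infty\Phi'a\rd t$, which is the second inequality.
\end{proof}

\begin{lemma}\label{BM}
Let $\nu$ be a positive measure on $\R^2$ of mass at most $\mu$. Let $E$ be a set in a chart such that $|E|\le L$ and $|E\cap B_s(y)|\le Ls^{2\vartheta}$ for all $y\in\R^2$ and $s\le1$, where $\vartheta>0$. If
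\[
\frac1{2\pi}\int\ln^+\frac1{|x-y|}\rd\nu(y)\ge t\quad\text{for all }x\in E,
\]
then $|E|\le eL\,e^{-4\pi\vartheta t/\mu}$.
\end{lemma}

\begin{proof}
We may assume $|E|>0$. For every $y$,
\[
\int_E\ln^+\frac1{|x-y|}\rd v(x)=\int_0^1|E\cap B_s(y)|\frac{\rd s}s\le\int_0^1\min\{|E|,Ls^{2\vartheta}\}\frac{\rd s}s=\frac{|E|}{2\vartheta}\ln\frac{eL}{|E|}.
\]
Integrating against $\nu$ gives $t\le\frac{\mu}{4\pi\vartheta}\ln\frac{eL}{|E|}$.
\end{proof}

\section{Concentration phenomena}

\subsection{A first estimate}\

Treating $p\ge\frac32$ and $p<\frac32$ separately, we see that
\begin{equation}\label{big}
k(\ga)\,e^{(1-p/2)\ga^p}\to+\infty .
\end{equation}
The next result does not use the bound on $\beta_n$.

\begin{proposition}\label{supinf}
We have $\la\,k(\ga)^2e^{(1-p/2)\ga^p}\le Ce^{-cM}$. In particular $\la\to0$.
\end{proposition}

\begin{proof}
Let $\xi$ be a maximum point of $u$. We work in a chart at the limit of these points, so $\xi\to0$. Put $\phi(t)=\ln p+t^p+(p-1)\psi(t)$, where
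\[
\psi(t)=\ln t\quad\text{for }t\ge1,\qquad \psi(t)=(t-1)-\tfrac12(t-1)^2\quad\text{for }0<t\le1 .
\]
Since $\psi''\ge-pt^{p-2}$, the function $\phi$ is $C^2$, increasing and convex. Moreover $F'\le e^\phi\le F'+C$, and $e^\phi=F'$ on $[1,\infty)$. With $K=\phi'(\ga)=k(\ga)+(p-1)/\ga$, equation \eqref{local} gives
\begin{equation}\label{subsol}
-\Delta\phi(u)\le-\phi'(u)\Delta u\le K\la V\omega,\qquad\text{where }\omega=|x|^{2\al}e^{\phi(u)} .
\end{equation}
For $0<r\le1$ set
\[
Y(r)=\int_{B_r(\xi)}\omega\rd x,\qquad c_r=K\la\sup_{B_r(\xi)}V,\qquad J(r)=r^2\max\{r,|\xi|\}^{2\al}.
\]
Let $\vartheta(r)=1$ for $r<|\xi|$ and $\vartheta(r)=\theta$ for $r>|\xi|$, so that $rJ'=2\vartheta J$.

\smallskip
\noindent{\it Step 1: The Alexandrov--Bol inequality.}
Fix $r\ne|\xi|$. Let $H$ be the harmonic function in $B_r(\xi)$ with boundary values $\phi(u)$, and put $\omega_0=|x|^{2\al}e^H$. By \eqref{subsol} and Theorem \ref{huber}, Lemma \ref{level} applies to $v=\phi(u)-H$ on $\{v>0\}$, with weight $c_r\omega_0$, $\Phi=\exp$ and $\Lambda=4\pi\vartheta$. It gives
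\[
c_rY^2\ge8\pi\vartheta\int_{\{v>0\}}(\omega-\omega_0)\rd x\ge8\pi\vartheta\Big(Y-\int_{B_r(\xi)}\omega_0\rd x\Big).
\]
Applying Theorem \ref{huber} to disks that exhaust $B_r(\xi)$, we also have
\[
4\pi\vartheta\int_{B_r(\xi)}\omega_0\rd x\le\Big(\int_{\partial B_r(\xi)}\sqrt\omega\rd s\Big)^2\le2\pi rY'(r).
\]
Thus $c_rY^2\ge8\pi\vartheta Y-4\pi rY'$, that is, $(\ln(Y/J))'\ge-c_rY/(4\pi r)$. Since $\lim_{r\to0}Y/J\ge\pi F'(\ga)$, we obtain
\begin{equation}\label{bol}
\pi F'(\ga)J(R)\le Y(R)\exp\Big(\int_0^R\frac{c_rY(r)}{4\pi r}\rd r\Big),\qquad 0<R\le1 .
\end{equation}

\noindent{\it Step 2: Conclusion.}
We have $\int_{B_r(\xi)}|x|^{2\al}\rd x\le CJ(r)$. As $V$ is Lipschitz and $e^\phi\le F'+C$, it follows that
\begin{equation}\label{crY}
c_rY(r)\le K(1+Cr)\rho(B_r(\xi))+CK\la J(r).
\end{equation}
By \eqref{green} there are $c_1,R_0>0$ such that $G(\xi,y)\ge c_1+\frac1{2\pi}\ln^+\frac R{|\xi-y|}$ for $R\le R_0$, where the logarithm is read as $0$ outside the chart. Evaluating \eqref{rep} at $\xi$, we get
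\[
\int_0^R\frac{\rho(B_r(\xi))}{2\pi r}\rd r\le\ga-c_1m .
\]
Put $\zeta=\zeta(R)=K\la J(R)$, and note that $\int_0^RJ\rd r/r\le J(R)/(2\theta)$. After decreasing $R_0$, the integral in \eqref{bol} is therefore at most
\[
\tfrac12K(\ga-c_1m)+CRKm+C\zeta\le\tfrac p2\ga^p+C-cM+C\zeta .
\]
Also $K\la Y(R)\le C(M+\zeta)$ by \eqref{crY}. Multiplying \eqref{bol} by $K\la$ and decreasing $c$, we arrive at
\begin{equation}\label{zeta}
\zeta\,k(\ga)e^{(1-p/2)\ga^p}\le C(1+\zeta)e^{C\zeta-cM}\qquad\text{for all }R\le R_0 .
\end{equation}
By \eqref{big}, this excludes $\zeta(R)=1$ for large $n$. Since $\zeta$ is continuous and $\zeta(0^+)=0$, we have $\zeta(R_0)<1$. On the other hand $\zeta(R_0)\ge R_0^2k(\ga)\la$, so \eqref{zeta} with $R=R_0$ proves the proposition.
\end{proof}

\subsection{The blow-up set}\

H\"older's inequality gives $\la\int_\Sigma fu^{2(p-1)}(F(u)-1)\rd v\le C\beta_n$. Since $F\le2(F-1)$ on $[1,\infty)$ and $\la\to0$, it follows that
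\begin{equation}\label{energy}
\int_\Sigma k(u)\rd\rho\le C .
\end{equation}

\begin{lemma}\label{finite}
There is a nonempty finite set $S$ such that $u$ is bounded on compact subsets of $\Sigma\setminus S$, and $k(\ga)\rho(U)\ge c$ for every fixed neighborhood $U$ of a point of $S$.
\end{lemma}

\begin{proof}
By \eqref{energy}, the measures $k(u)\rho$ converge weakly. Let $S$ be the set of atoms of the limit that have mass at least $\varepsilon_0=\pi\min_q\theta_q$. It is finite, and the last assertion holds because $k(u)\le k(\ga)$.

Let $q\notin S$. In a chart at $q$, choose $r$ such that $\int_{B_{2r}}k(u)\rd\rho\le\varepsilon_0$. Since $p\ge1$, we have $(-\Delta_{g_0}+h)u^p\le k(u)(-\Delta_{g_0}+h)u$, and hence
\begin{equation}\label{up}
u^p\le\int_\Sigma G(\cdot,y)\,k(u(y))\rd\rho(y).
\end{equation}
On $B_r$, the part of this integral outside $B_{2r}$ is bounded, by \eqref{energy}. So \eqref{green}, \eqref{area} and Lemma \ref{BM} give $|\{u^p\ge t\}\cap B_r|\le Ce^{-4t}$. Consequently the density $\la fk(u)^2F(u)$ of $k(u)\rho$ is bounded in $L^2(B_r,\rd v)$. As $G(x,\cdot)$ is bounded in $L^2(\Sigma,\rd v)$, \eqref{up} shows that $u$ is bounded on $B_{r/2}$. Finally, $S\ne\emptyset$ because $\ga\to\infty$.
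\end{proof}

Fix pairwise disjoint charts at the points $q\in S$, and let $D_q$ be their unit disks. Put
\[
m_q=\rho(D_q),\qquad \ka_q=\frac{8\pi\theta_q}{m_q},\qquad \hr_q=\frac{\rho|_{D_q}}{m_q}.
\]
Lemma \ref{finite}, Proposition \ref{supinf} and \eqref{big} yield
\begin{equation}\label{basic}
m\ge m_q\ge\frac c{k(\ga)},\qquad \ka_q\le Ck(\ga),\qquad \la=o(m).
\end{equation}
Outside any fixed neighborhood of $S$, the densities of $\rho$, $\AR$ and $\BR$ with respect to $\rd v$ are $O(\la)$. We may assume that each ratio $m_q/m$ converges, and we call $q$ \emph{heavy} if the limit is positive. By \eqref{basic}, at least one point of $S$ is heavy, and all of them are heavy if $M$ is bounded.

\subsection{Local estimates at a heavy point}\

When a point $q$ is fixed, we drop it from $D_q$, $\ka_q$ and $\hr_q$.

\begin{lemma}\label{heavy}
Let $q$ be heavy. Then the following hold.
\begin{itemize}
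\item[(1)] In $D$ we have $u=U+w$, where
\[
U(x)=\frac1{2\pi}\int_D\ln\frac1{|x-y|}\rd\rho(y),\qquad |w|\le Cm_q,\qquad |\nabla w|\le Cm_q|x|^\al .
\]
\item[(2)] For all $t\ge0$,
\begin{equation}\label{dist}
|\{u\ge t\}\cap D|\le Ce^{-\ka t/2}.
\end{equation}
\item[(3)] Let $x_0\in D$, with $x_0=0$ if $\al<0$. Then, with $C$ independent of $x_0$,
\begin{equation}\label{poho}
\int_D\big(1-\ka b(u)\big)\rd\hr\le C\int_D|x-x_0|^\theta\big(1+\ka b(u)\big)\rd\hr .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(1) By \eqref{rep}, the function $w=u-U$ satisfies $\|w\|_{L^1(B_2)}\le Cm$. By \eqref{local}, $-\Delta w=-Wu/f+O(\la)$ in $B_2$, where the last term comes from $B_2\setminus D$. Subtracting the logarithmic potential of the right-hand side leaves a harmonic function. Hence, for $x\in D$,
\[
|\nabla w(x)|\le Cm+C\int_{B_2}\frac{|y|^{2\al}u(y)}{|x-y|}\rd y .
\]
From $|x|^{-\al}\le|x-y|^{-\al}+|y|^{-\al}$ we get
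\begin{equation}\label{kernel}
|x|^{-\al}\frac{|y|^{2\al}}{|x-y|}\le\frac{|y|^{2\al}}{|x-y|^{1+\al}}+\frac{|y|^{\al}}{|x-y|}.
\end{equation}
Both terms on the right have total order $1-\al<2$, so they are bounded in $L^s(B_2,\rd y)$ for some $s>1$, uniformly in $x$. H\"older's inequality and \eqref{rep} give $|\nabla w|\le Cm|x|^\al$. Together with the $L^1$ bound, this gives $|w|\le Cm$. Finally, $m\le Cm_q$.

(2) This follows from (1), \eqref{area} and Lemma \ref{BM} with $\vartheta=\theta$ and $\mu=m_q$.

(3) Let $X=x-x_0$. We compute $\int_DX\cdot\nabla u\rd\rho$ in two ways; all integrals converge absolutely by \eqref{kernel}. First, symmetrizing in $x$ and $y$,
\[
\int_DX\cdot\nabla U\rd\rho=-\frac1{2\pi}\iint_{D\times D}\frac{(x-x_0)\cdot(x-y)}{|x-y|^2}\rd\rho(x)\rd\rho(y)=-\frac{m_q^2}{4\pi},
\]
while $|X\cdot\nabla w|\le Cm_q|X|^\theta$ by (1). Second, we have $\operatorname{div}(WX)=(2\theta+O(|X|))W$, and $X$ points outward on $\partial D$. We integrate by parts and drop the nonnegative boundary term on $\partial D$. The origin contributes nothing, since $|X|W=o(1/|x|)$. This gives
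\[
\int_DX\cdot\nabla u\rd\rho=\la\int_DWX\cdot\nabla\big(F(u)-1\big)\rd x\ge-\int_D(2\theta+C|X|)\,b(u)\rd\rho .
\]
Therefore
\[
\frac{m_q^2}{4\pi}\le\int_D(2\theta+C|X|)\,b(u)\rd\rho+Cm_q\int_D|X|^\theta\rd\rho .
\]
Dividing by $m_q^2/(4\pi)$ gives \eqref{poho}.
\end{proof}

\section{Local quantization}\label{sec-quant}

The following proposition says that, near each blow-up point, $\rho$ sees only one value of $u$.

\begin{proposition}\label{main}
The sequence $M$ is bounded. For each $q\in S$ there is a sequence $T_q$ with $c\ga\le T_q\le C\ga$, and with $T_q=\ga$ if $p_0<2$, such that
\[
\frac{k(T_q)}{\ka_q}\to1,\qquad \frac u{T_q}\to1\ \text{ in $\hr_q$-measure},\qquad \int_{D_q}\ka_qb(u)\rd\hr_q\to1 .
\]
\end{proposition}

We prove it in the next two subsections.

\subsection{Quantization for the subcritical exponent \texorpdfstring{$p_0<2$}{}}\

Fix $s_0\in(0,1-p_0/2)$. By Proposition \ref{supinf},
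\begin{equation}\label{lowsub}
\la F(u)+\la F'(u)\le Ce^{-c\ga}\qquad\text{on }\{u\le s_0\ga\}.
\end{equation}
Since $m\ge c/\ga$ by \eqref{basic}, this set has $\rho$-measure $o(m)$. Then \eqref{energy} gives $m\le o(m)+C/k(s_0\ga)$. So $M$ is bounded and every $q\in S$ is heavy.

Fix $q\in S$. We may assume that $\ka/k(\ga)\to\ell\in(0,\infty)$, and that the law of $u/\ga$ under $\hr$ converges weakly to a probability measure $\nu$. By \eqref{lowsub}, $\nu$ is supported in $[s_0,1]$, and $\{u\le s_0\ga\}$ contributes $o(1)$ to both sides of \eqref{poho}. On the rest of $D$, the function $\ka b(u)$ is bounded, and $|x|\to0$ uniformly by Lemma \ref{finite}. Hence \eqref{poho} with $x_0=0$ gives
\begin{equation}\label{mean}
\lim\int_D\ka b(u)\rd\hr=\int\ell s^{1-p_0}\rd\nu(s)\ge1 .
\end{equation}

On the other hand, \eqref{basic} and Proposition \ref{supinf} give $\rd\hr\le Ce^{u^p-(1-p/2)\ga^p}\rd v$. So for $s\in[s_0,1]$ and small $\tau>0$, \eqref{dist} yields
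\[
\hr\big(|u/\ga-s|<\tau\big)\le C\exp\Big(\ga^p\Big[(s+\tau)^p-\Big(1-\frac p2\Big)-\frac{p\ka}{2k(\ga)}(s-\tau)\Big]\Big).
\]
Thus every $s$ in the support of $\nu$ satisfies $s^{p_0}-\frac{p_0}2\ell s\ge1-\frac{p_0}2$, that is,
\[
\frac{p_0}2s^{p_0}\big(1-\ell s^{1-p_0}\big)\ge\Big(1-\frac{p_0}2\Big)\big(1-s^{p_0}\big).
\]
Hence $\ell s^{1-p_0}\le1$ on the support, with equality only if $s=1$. Comparing with \eqref{mean}, we get $\nu=\delta_1$ and $\ell=1$. This proves Proposition \ref{main} for $p_0<2$. \qed

\subsection{Quantization for the critical exponent \texorpdfstring{$p_0=2$}{}}\label{sec-crit}\

We may assume $p\ge\frac32$. For each fixed $t\ge1$, \eqref{energy} gives $m\le C_t\la+Ct^{-1/2}$, so $m\to0$. Fix a heavy point $q$, define $T$ by $k(T)=\ka$, and put
\[
z=\ka u,\qquad Z=\ka T=pT^p,\qquad \sigma=\la\ka^2e^{(1-p/2)\ga^p}.
\]
Then $T$ and $Z$ tend to infinity. By \eqref{basic} and Proposition \ref{supinf},
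\begin{equation}\label{sigma}
T\le C\ga,\qquad \sigma\le Ce^{-cM}.
\end{equation}
We also have
\begin{equation}\label{kb}
\frac{k(u)}\ka=\Big(\frac zZ\Big)^{p-1},\qquad \ka b(u)\le\min\Big\{z,\Big(\frac Zz\Big)^{p-1}\Big\}.
\end{equation}
The main point is to bound $\sigma$ from below. All sets in this subsection are subsets of $D$.

\smallskip
\noindent{\it Step 1: The mass below the level $Z+1$.}
Writing $u^p=(1-\frac p2)u^p+\frac12uk(u)$, we find
\[
\rd\hr=\frac{f\sigma}{8\pi\theta}\Big(\frac zZ\Big)^{p-1}e^{-(1-p/2)(\ga^p-u^p)}\exp\Big(\frac z2\Big(\frac zZ\Big)^{p-1}\Big)\rd v .
\]
Where $u\ge\ga/2$ we have $z/Z\ge c$, so $(z/Z)^{p-1}\le Cz/Z$. Where $u<\ga/2$ we have $\ga^p-u^p\ge cZ\ge2\ln Z$, so the first exponential is at most $Z^{p-2}$. In both cases
\begin{equation}\label{density}
\rd\hr\le C\sigma\,\frac{1+z}Z\exp\Big(\frac z2\Big(\frac zZ\Big)^{p-1}\Big)\rd v .
\end{equation}
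For $z\le Z$ we have $(z/Z)^{p-1}\le(z/Z)^{1/2}\le1-\frac{Z-z}{2Z}$. It follows that
\[
\frac z2\Big(\frac zZ\Big)^{p-1}\le\frac z2-\frac18\min\{z,Z-z\}+1\qquad\text{for }z\le Z+1 .
\]
By \eqref{dist}, $|\{z\ge j\}|\le Ce^{-j/2}$. Therefore, for integers $j\ge0$,
\[
\hr\big(j\le z<j+1,\ z\le Z+1\big)\le C\sigma\,\frac{1+j}Z\,e^{-\frac18\min\{j,Z-j\}}.
\]
Summing over $j$, we obtain
\begin{equation}\label{low}
\int_{\{z\le Z/2\}}(1+z)\rd\hr\le\frac{C\sigma}Z,\qquad \int_{\{Z/2<z\le Z+1\}}(Z+2-z)\rd\hr\le C\sigma .
\end{equation}

\noindent{\it Step 2: Choice of the center.}
Let $r=Z^{-2/\theta}$. We claim that there are a constant $\theta'<1$ and points $x_0\to0$, with $x_0=0$ if $\al<0$, such that
\begin{equation}\label{out}
|\{z\ge j\}\setminus B_{4r}(x_0)|\le Cr^{-6}e^{-j/(2\theta')}\qquad\text{for all }j\ge0 .
\end{equation}

Suppose $\al<0$, and take $x_0=0$. Outside $B_{4r}$ we have $\rd v\le Cr^{-2}\rd x$. So Lemma \ref{heavy}(1) and Lemma \ref{BM}, with $\vartheta=1$, $L=Cr^{-2}$ and $\mu=m_q$, give \eqref{out} with $\theta'=\theta$.

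Suppose $\al=0$. If $\hr(B_{2r}(x))>\frac12$ for some $x\in D$, let $x_0$ be such a point. Otherwise let $x_0=0$. Then $x_0\to0$, because $\hr(D\setminus B_\delta)=O(\la/m)\to0$ for each fixed $\delta>0$. In both cases $\hr(B_{2r}(x))\le\frac12$ for every $x\in D\setminus B_{4r}(x_0)$. For such $x$, Lemma \ref{heavy}(1) gives
\[
u\le\frac1{2\pi}\int_{D\cap B_{2r}(x)}\ln^+\frac1{|\cdot-y|}\rd\rho(y)+\frac{m_q}{2\pi}\ln\frac1r+Cm_q\qquad\text{on }D\cap B_r(x).
\]
Lemma \ref{BM} with $\vartheta=1$ and $\mu=m_q/2$ then yields $|\{z\ge j\}\cap B_r(x)|\le Cr^{-4}e^{-j}$. Covering $D\setminus B_{4r}(x_0)$ by $Cr^{-2}$ such disks proves \eqref{out} with $\theta'=\frac12$.

Now fix $\eta>0$ with $(1+\eta)\theta'<1$. On $\{z\le(1+\eta)Z\}$, \eqref{density} gives $\rd\hr\le Ce^{(1+\eta)z/2}\rd v$. Summing over unit intervals of $z$ and using \eqref{out}, we get
\[
\hr\big(\{Z/2<z\le(1+\eta)Z\}\setminus B_{4r}(x_0)\big)\le Cr^{-6}e^{-cZ}\le CZ^{-2}.
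\]
On $B_{4r}(x_0)$ we have $|x-x_0|^\theta\le CZ^{-2}$. On $\{z>(1+\eta)Z\}$ we have $u>T\to\infty$, so $|x-x_0|\to0$ uniformly there by Lemma \ref{finite}. Altogether,
\begin{equation}\label{error}
\int_{\{z>Z/2\}}|x-x_0|^\theta\rd\hr\le CZ^{-2}+o(1)\,\hr\big(z>(1+\eta)Z\big).
\end{equation}

\noindent{\it Step 3: The mass above the level $Z+1$.}
We apply \eqref{poho} with this $x_0$. By \eqref{kb} and \eqref{low}, the set $\{z\le Z/2\}$ contributes $O(\sigma/Z)$ to both sides. On its complement, $\ka b(u)\le(Z/z)^{p-1}\le2$. So \eqref{error} gives
\[
\int_{\{z>Z/2\}}\Big(1-\Big(\frac Zz\Big)^{p-1}\Big)\rd\hr\le\frac{C\sigma}Z+\frac C{Z^2}+o(1)\,\hr\big(z>(1+\eta)Z\big).
\]
For $Z/2<z\le Z$ the integrand is at least $-2(Z-z)/Z$, so by \eqref{low} this range contributes at least $-C\sigma/Z$. For $z>Z$ the integrand is at least $\frac12(1-Z/z)$, and this absorbs the last term on the right. We conclude that
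\begin{equation}\label{high}
\int_{\{z>Z\}}\Big(1-\frac Zz\Big)\rd\hr\le\frac{C\sigma}Z+\frac C{Z^2}.
\end{equation}

\noindent{\it Step 4: Conclusion.}
By \eqref{low} and \eqref{high},
\[
1=\hr(z\le Z+1)+\hr(z>Z+1)\le C\sigma+\frac CZ .
\]
Hence $\sigma\ge c$, and \eqref{sigma} shows that $M$ is bounded. So every point of $S$ is heavy, and the argument above applies to each of them. Moreover $k(\ga)\le C/m\le Ck(T)$, which gives $\ga\le CT$.

Since $\sigma\le C$, estimates \eqref{low} and \eqref{high} also show that $u/T=z/Z\to1$ in $\hr$-measure. The integral of $\ka b(u)$ over $\{z\le Z/2\}$ is $O(1/Z)$. On $\{z>Z/2\}$, the function $\ka b(u)=(Z/z)^{p-1}(1-e^{-u^p})$ is bounded and tends to $1$ in measure. Thus $\int_D\ka b(u)\rd\hr\to1$. This completes the proof of Proposition \ref{main}. \qed

\subsection{Compactness for the critical levels}\

\begin{proposition}\label{above}
If $p_0>1$, then $\beta_n(D_q)\ge4\pi\theta_q+c\ga^{-2p}$ for each $q\in S$.
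\end{proposition}

\begin{proof}
By Proposition \ref{main}, $\ka\ge c\ga^{p-1}$. Since $p_0>1$, we can fix $s_0>0$ so small that $t_0=s_0\ga$ satisfies $2t_0\le T_q$ and $t_0^{p-1}\le\ka/4$. Let $\Omega=D\cap\{u>t_0\}$. Then $\Omega\Subset D$ by Lemma \ref{finite}, $\hr(\Omega)\to1$ by Proposition \ref{main}, and \eqref{dist} gives
\begin{equation}\label{bdry}
\la F(t_0)\int_\Omega W\rd x\le Ce^{t_0^p-\ka t_0/2}\le Ce^{-c\ga}.
\end{equation}
Put
\[
P=\la\int_\Omega WF(u)\rd x=\int_\Omega\frac{\rd\rho}{k(u)}\ge c\ga^{-2}.
\]
Let $\Pi$ be the probability measure $\la WF(u)\rd x/P$ on $\Omega$, and denote its averages by $\langle\cdot\rangle$.

\smallskip
\noindent{\it Step 1: The reverse Pohozaev inequality.}
Suppose that a component of $\Omega$ contains two points at distance $d$. After a rotation, the first coordinate takes on this component every value $\tau$ in an interval of length $d$. For each such $\tau$, Lemma \ref{heavy}(1) gives
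\[
t_0\le\frac1{2\pi}\int_D\ln\frac1{|\tau-y_1|}\rd\rho(y)+Cm_q .
\]
Averaging in $\tau$, we get $t_0\le\frac{m_q}{2\pi}\ln\frac1d+Cm_q$. Since $m_q\le C$, it follows that $d\le Ce^{-c\ga}$.

So on each component of $\Omega$, the function $V$ is constant up to a factor $1+O(e^{-c\ga})$. Apply Theorem \ref{huber}, with $H$ constant, to each component of a superlevel set. This shows that Lemma \ref{level} applies to $v=u$ in $\Omega$, with $\omega=\la W$, $\Phi=F$ and $\Lambda=4\pi\theta(1-Ce^{-c\ga})$. Together with \eqref{bdry}, it yields
\[
\rho(\Omega)^2\ge8\pi\theta P\,(1-Ce^{-c\ga}).
\]
By the definitions and \eqref{bdry},
\[
\rho(\Omega)=pP\langle u^{p-1}\rangle,\qquad \AR(\Omega)\ge\frac{p^2}2P\,(1-Ce^{-c\ga}),\qquad \BR(\Omega)=\frac{p^2}2P\langle u^p\rangle .
\]
Combining these relations, we obtain
\begin{equation}\label{ratio}
\beta_n(\Omega)\ge4\pi\theta\,(1-Ce^{-c\ga})\bigg(\frac{\langle u^p\rangle^{(p-1)/p}}{\langle u^{p-1}\rangle}\bigg)^2 .
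\end{equation}

\noindent{\it Step 2: The variance of $u^p$.}
Let $Q=\langle u^p\rangle$, and let $t_i=(Q-i)^{1/p}$ for $i=1,2$. The measures $\Pi$ and $\hr$ have comparable densities on $\Omega$, so $u/T_q\to1$ in $\Pi$-measure as well. Hence $t_2>t_0$. Also $t_1-t_2\ge1/k(\ga)$. The first inequality in \eqref{level-ineq}, with $\mu\le m$, now gives
\[
a(t_2)-a(t_1)\ge\frac\Lambda m(t_1-t_2)\,a(t_1)\ge\frac\Lambda M\,a(t_1)\ge c\,a(t_1).
\]
Therefore
\[
\Pi\big(|u^p-Q|\ge1\big)\ge\frac{e^{Q-2}}P\big(a(t_2)-a(t_1)\big)\ge c\,\frac{e^{Q+1}}P\,a(t_1)\ge c\,\Pi\big(|u^p-Q|<1\big).
\]
It follows that $\Pi(|u^p-Q|\ge1)\ge c$, and so $\langle(u^p-Q)^2\rangle\ge c$.

On $(0,\ga^p]$, the second derivative of $t\mapsto t^{(p-1)/p}$ is at most $-c\ga^{-p-1}$, because $p_0>1$. Taylor's formula at $Q$ gives
\[
\langle u^{p-1}\rangle\le Q^{(p-1)/p}-c\ga^{-p-1}.
\]
Since $\langle u^{p-1}\rangle\le\ga^{p-1}$, the quotient in \eqref{ratio} is at least $1+c\ga^{-2p}$. As $\beta_n(D)\ge\beta_n(\Omega)$, the proof is complete.
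\end{proof}

\section{Complete proofs}

\begin{proof}[\bf Proof of Theorem \ref{thm0}]
Proposition \ref{supinf} applies to every subsequence, so $\la_n\to0$. Now pass to a subsequence as in Section \ref{sec-quant}. Since $u/T_q$ is bounded and $m_q=8\pi\theta_q/\ka_q$, Proposition \ref{main} gives
\begin{align*}
\AR(D_q)&=(1+o(1))\frac{p^2m_q}{2\ka_q}=(4\pi\theta_q+o(1))\,T_q^{2-2p},\\
\BR(D_q)&=(1+o(1))\frac p2m_qT_q=(4\pi\theta_q+o(1))\,T_q^{2-p}.
\end{align*}
The complement of the disks contributes $O(\la)=O\big(\ga^{2-2p}e^{-(1-p/2)\ga^p}\big)$ to $\AR$ and to $\BR$. Put $\Theta=4\pi\sum_{q\in S}\theta_q$, and write
\[
\beta_n=\big(\ga^{2p-2}\AR(\Sigma)\big)^{\frac{2-p}p}\big(\ga^{p-2}\BR(\Sigma)\big)^{\frac{2(p-1)}p}.
\]
If $p_0<2$, then $T_q=\ga$, and both bases tend to $\Theta$. If $p_0=2$, then $(T_q/\ga)^{2-p}\to1$, so the second base tends to $\Theta$. In this case the first base stays between two positive constants, and its exponent tends to $0$. In both cases $\beta=\Theta$, which is \eqref{level1}.

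Assume that $\liminf p_n>1$. H\"older's inequality for finite sums and Proposition \ref{above} give
\[
\beta_n\ge\sum_{q\in S}\beta_n(D_q)\ge\beta+c\ga_n^{-2p_n}
\]
along the subsequence. Every subsequence of the original sequence has a further subsequence with this property. Hence $\liminf\ga_n^{2p_n}(\beta_n-\beta)>0$, which is \eqref{level2}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Let $u_n\in\CR_{p,\beta}$, with multipliers $\la_n$. Since $\beta_n\equiv\beta$, Theorem \ref{thm0} shows that $u_n$ is uniformly bounded: blow-up would contradict \eqref{level2} if $p>1$, and \eqref{level1} if $p=1$. Integrating \eqref{equ} and using $F'(t)\ge t$, we get $\la_n\le1/\min_\Sigma f$. Hence $u_n$ is bounded in $W^{2,s}(\Sigma)$ for some $s>1$. Along a subsequence, $\la_n\to\la\ge0$ and $u_n\to u\ge0$ in $C^0(\Sigma)\cap H^1(\Sigma)$. The equation and \eqref{beta} pass to the limit. As $\beta>0$, we have $\la>0$ and $u\not\equiv0$, and then $u>0$ by \eqref{rep}. Thus $u\in\CR_{p,\beta}$.
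\end{proof}

\begin{thebibliography}{99}

\bibitem{Ban}
Bandle, C.,
{\it Isoperimetric inequalities and applications}.
Pitman, Boston (1980).

\bibitem{BC}
Bartolucci, D. and Castorina, D.,
On a singular Liouville-type equation and the Alexandrov isoperimetric inequality.
{\it Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, {\bf 19}(2019), 35--64.

\bibitem{BT}
Bartolucci, D. and Tarantello, G.,
Liouville type equations with singular data and their applications to periodic multivortices for the electroweak theory.
{\it Comm. Math. Phys.}, {\bf 229}(2002), 3--47.

\bibitem{BM}
Brezis, H. and Merle, F.,
Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions.
{\it Comm. Partial Differential Equations}, {\bf 16}(1991), 1223--1253.

\bibitem{CLin}
Chen, C. C. and Lin, C. S.,
A sharp sup+inf inequality for a nonlinear elliptic equation in $\R^2$.
{\it Comm. Anal. Geom.}, {\bf 6}(1998), 1--19.

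\bibitem{CL1}
Chen, Z. and Li, H.,
Critical points of the Moser--Trudinger functional on conical singular surfaces, I: compactness.
arXiv:2505.12602 (2025).

\bibitem{CL2}
Chen, Z. and Li, H.,
Blow-up analysis and topological degree for Moser--Trudinger equations on singular closed surfaces.
arXiv:2612.25944 (2026).

\bibitem{DMMT}
De Marchis, F., Malchiodi, A., Martinazzi, L. and Thizy, P. D.,
Critical points of the Moser--Trudinger functional on closed surfaces.
{\it Invent. Math.}, {\bf 230}(2022), 1165--1248.

\bibitem{Dru}
Druet, O.,
Multibumps analysis in dimension 2: quantification of blow-up levels.
{\it Duke Math. J.}, {\bf 132}(2006), 217--269.

\bibitem{DT}
Druet, O. and Thizy, P. D.,
Multi-bump analysis for Trudinger--Moser nonlinearities. I. Quantification and location of concentration points.
{\it J. Eur. Math. Soc.}, {\bf 22}(2020), 4025--4096.

\bibitem{GT}
Gilbarg, D. and Trudinger, N. S.,
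{\it Elliptic partial differential equations of second order}.
Second edition, Springer, Berlin (1983).

\bibitem{HWZ}
Hu, H., Wu, Q. and Zou, W.,
A priori Dirichlet energy bounds for positive Trudinger--Moser critical points on simply connected planar domains.
arXiv:2610.10086 (2026).

\bibitem{Hub}
Huber, A.,
On the isoperimetric inequality on surfaces of variable Gaussian curvature.
{\it Ann. of Math. (2)}, {\bf 60}(1954), 237--247.

\bibitem{MM}
Malchiodi, A. and Martinazzi, L.,
Critical points of the Moser--Trudinger functional on a disk.
{\it J. Eur. Math. Soc.}, {\bf 16}(2014), 893--908.

\bibitem{MaMa}
Mancini, G. and Martinazzi, L.,
The Moser--Trudinger inequality and its extremals on a disk via energy estimates.
{\it Calc. Var. Partial Differential Equations}, {\bf 56}(2017), no. 4.

\bibitem{Mos}
Moser, J.,
A sharp form of an inequality by N. Trudinger.
{\it Indiana Univ. Math. J.}, {\bf 20}(1970/71), 1077--1092.

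\bibitem{Sha}
Shafrir, I.,
A sup+inf inequality for the equation $-\Delta u=Ve^u$.
{\it C. R. Acad. Sci. Paris S\'er. I Math.}, {\bf 315}(1992), 159--164.

\bibitem{Suz}
Suzuki, T.,
Global analysis for a two-dimensional elliptic eigenvalue problem with the exponential nonlinearity.
{\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, {\bf 9}(1992), 367--397.

\bibitem{Tro}
Troyanov, M.,
Prescribing curvature on compact surfaces with conical singularities.
{\it Trans. Amer. Math. Soc.}, {\bf 324}(1991), 793--821.

\bibitem{Tru}
Trudinger, N. S.,
On imbeddings into Orlicz spaces and some applications.
{\it J. Math. Mech.}, {\bf 17}(1967), 473--483.

\bibitem{Yang}
Yang, Y.,
Quantization for an elliptic equation with critical exponential growth on compact Riemannian surface without boundary.
{\it Calc. Var. Partial Differential Equations}, {\bf 53}(2015), 901--941.

\end{thebibliography}
\end{document}
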